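\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\mk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\VI}{\mathrm{VI}}
\newcommand{\VIC}{\mathrm{VIC}}
\newcommand{\SI}{\mathrm{SI}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
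\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\sF}{\mathsf{F}}

\title[Finitely presented modules with infinite homological degrees]{Finitely presented representations of general linear categories with infinite homological degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Church and Ellenberg, the degrees of the generators and relations of an $\FI$-module bound the degrees of all its syzygies. We show that the analogous statement for general linear groups fails over almost every infinite commutative ring. There is a finitely presented $\VIC(\Z)$-module whose second syzygies are not generated in any finite range of degrees. The same holds for $\SI(\Z)$, for automorphism groups of free groups, and, with rational coefficients, for $\VIC(\mathbb{C})$. If a theorem of Church--Ellenberg type holds for $\VIC(R)$ with integer coefficients, then $R$ has Krull dimension zero and its residue fields are finite or algebraic over $\Q$. We also show that for $\VI(\F_q)$ in the defining characteristic no bound independent of $q$ exists.
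\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
Let $V$ be a representation of one of the categories used in representation stability theory. Its $s$-th \emph{homological degree} $\hd_s(V)$ is the largest degree in which its $s$-th syzygies need a new generator. Thus $\hd_0$ and $\hd_1$ measure generators and relations, and $V$ is \emph{presented in finite degrees} if neither is $\infty$. For the category $\FI$ of finite sets and injections, Church and Ellenberg \cite{CE} proved that
\begin{equation}\label{CE bound}
\hd_s(V)\leqslant \hd_0(V)+\hd_1(V)+s-1,\qquad s\geqslant 1,
\end{equation}
over any coefficient ring. Li \cite{Li} began the study of such bounds for general categories with shift functors. He bounded the homological degrees of finitely generated torsion modules for a list of categories that includes the category $\VI(\F_q)$ of finite vector spaces and linear injections.

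Since then, theorems of Church--Ellenberg type have been found in many settings. They hold for products of copies of $\FI$ \cite{GL3,GT1}. When $q$ is invertible in the coefficient ring they hold for $\VI(\F_q)$, with the same bound \eqref{CE bound} \cite{N,GL2}, and for its products \cite{GT2}. With coefficients in a field of characteristic $0$, Miller and Wilson \cite{MW} proved such theorems for the categories $\VIC(\F_q)$ and $\SI(\F_q)$ attached to finite general linear and symplectic groups.

These results imply that modules presented in finite degrees are closed under kernels. One can therefore run spectral sequence arguments without any Noetherian property, as in \cite{CMNR,MW}. This would be most valuable over infinite rings. The categories $\VIC(\Z)$ and $\SI(\Z)$ act on the homology of Torelli groups, and $\VIC(\Z)$ is not locally Noetherian \cite{PS}. Over such rings, higher syzygies are known to be under control for modules of finite polynomial degree \cite{P,MPW}. It is natural to hope that presentation in finite degrees, or at least finite presentation, is always enough. We show that it is not.

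\subsection{General results}
The categories are defined in Section \ref{prelim}. A module is \emph{finitely presented} if it is the cokernel of a map between finite direct sums of representable modules.

\begin{theorem}\label{first main result}
Let $R$ be a commutative ring, and let $\fp$ be a prime ideal such that $R/\fp$ has characteristic $0$.
\begin{enumerate}
\item If $R/\fp$ does not contain $\Q$, then there is a finitely presented $\VIC(R)$-module $V$ over $\Z$ with
\[
\hd_0(V),\ \hd_1(V)\leqslant 10\qquad\text{and}\qquad \hd_2(V)=\infty .
\]
\item If $R/\fp$ contains an element transcendental over $\Q$, then the same holds with $12$ in place of $10$, both over $\Z$ and over every field of characteristic $0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Statement (1) applies to $\Z$ and to all rings of integers. Statement (2) applies to $\Z[t]$, $\Q_p$, $\mathbb{R}$ and $\mathbb{C}$. In each case there is a map between two finitely generated projective modules whose kernel is not generated in finite degrees. This is much stronger than the failure of the Noetherian property, which already occurs inside a single degree.
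\end{remark}

In positive characteristic we have the following.

\begin{theorem}\label{second main result}
Let $\mk$ be a field of characteristic $p>0$. All modules below are over $\mk$.
\begin{enumerate}
\item If $R/\fp$ is infinite of characteristic $p$ for some prime ideal $\fp$, then there is a $\VIC(R)$-module with $\hd_0\leqslant 2$, $\hd_1\leqslant 6$ and $\hd_2=\infty$. If $R$ is an infinite field of characteristic $p$, there is a $\VI(R)$-module with $\hd_0\leqslant 2$, $\hd_1\leqslant 4$ and $\hd_2=\infty$.
\item Let $q$ be a power of $p$, put $m=\lfloor (q-1)/2\rfloor$, and assume $m>4(p-1)$. Then there is a finitely generated $\VI(\F_q)$-module with
\[
\hd_0\leqslant 2,\qquad \hd_1\leqslant 4,\qquad \hd_2\geqslant \frac{m}{p-1}.
\]
The same holds for $\VIC(\F_q)$ with $6$ in place of $4$ in the bound for $\hd_1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The inequality \eqref{CE bound} would give $\hd_2\leqslant 7$ for the $\VI(\F_q)$-module in (2), while for $q=32$ we get $\hd_2\geqslant 15$. So the theorem of Gan and Li \cite{GL2} does not extend to the defining characteristic, and any replacement must depend on $q$.
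\end{remark}

\subsection{Application in representation stability theory}
Together, the two theorems cover all commutative rings of positive dimension and most fields.

\begin{corollary}\label{classification}
Let $R$ be a commutative ring. Suppose that $\hd_2(V)<\infty$ for every $\VIC(R)$-module $V$ over $\Z$ presented in finite degrees. Then every prime ideal of $R$ is maximal, and every residue field is finite or algebraic over $\Q$. In particular, if $R$ is finitely generated as a ring, then $R$ is finite.
\end{corollary}

The examples also reach the other categories that act on the homology of Torelli groups.

\begin{corollary}\label{other groups}
There is a finitely presented module over $\Z$ with $\hd_2=\infty$ for the category $\SI(\Z)$, and also for the category of finitely generated free groups and complemented injections.
\end{corollary}

\begin{remark}
Corollary \ref{classification} gives a necessary condition only, and we do not prove a converse. We also leave two questions undecided: whether the modules in Theorem \ref{second main result}(1) can be chosen finitely presented, and whether Theorem \ref{first main result}(1) has an analogue for $R=\Z$ with coefficients in a field.
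\end{remark}

\subsection{Organization}
Section \ref{prelim} contains definitions and a criterion for $\hd_2$ to be large.

In Section \ref{families} we construct families of modules presented in fixed degrees with $\hd_2$ unbounded. They are built from powers of augmentation ideals, the subject of Passi's theory of polynomial maps \cite{Pa}. The large syzygies come from the failure of polarization modulo $p$ in the first family, and from Wronskians in the second.

In Section \ref{fp} we pack each family into one finitely presented module. The device is modelled on Higman's embedding theorem \cite{H}. It uses a subgroup of a product of free groups of the kind studied by Stallings \cite{St}.

Section \ref{char p} treats positive characteristic. There we transplant the classical Kronecker pencils, which show that no bound like \eqref{CE bound} holds over a polynomial ring in two variables; see \cite{SS} for the related case of twisted commutative algebras. The corollaries are proved in Section \ref{applications}.

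\section{Preliminaries}\label{prelim}

Throughout, $R$ and $\mk$ are nonzero commutative rings, $G_n=\GL_n(R)$, and $\varepsilon_1,\ldots,\varepsilon_n$ is the standard basis of $R^n$.

\subsection{Homologies of representations}
The objects of $\VIC(R)$ are the free $R$-modules of finite rank. A morphism $X\to X'$ is a pair $(f,C)$, where $f$ is a linear injection and $C$ is a free submodule with $X'=f(X)\oplus C$. If $R$ is a field, $\VI(R)$ has the same objects, and its morphisms are the linear injections.

A \emph{module over $\mk$} is a functor $V$ to $\mk$-modules. We write $V_n=V(R^n)$ and call $n$ the degree. The representable modules are $P_d=\mk[\Hom(R^d,-)]$. We write $\langle\cdots\rangle$ for the submodule generated by some elements.

Let $H_0(V)_n$ be the quotient of $V_n$ by the images of all $V_i$ with $i<n$, and let $H_s$ be the left derived functors of $H_0$. As in \cite{Li}, put
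\[
\hd_s(V)=\sup\{n\mid H_s(V)_n\neq 0\}.
\]

For a $\mk[G_d]$-module $L$, the \emph{induced module} is $\Ind(L)=P_d\otimes_{\mk[G_d]}L$. The group $G_d$ acts freely on $\Hom(R^d,X)$, so $\Ind$ is exact. It preserves projectives, and $H_0(\Ind L)=L$. Hence
\begin{equation}\label{acyclic}
H_s(\Ind L)=0\qquad\text{for } s\geqslant 1 .
\end{equation}
It follows that $H_s(V)$ depends only on the underlying module over $\Z$. This remains true if the coefficient ring is a group ring $\mk[\Gamma]$. The functors $H_s$ commute with direct sums, filtered colimits and flat base change. By \eqref{acyclic}, the quotient of an induced module by a submodule generated in degrees $\leqslant r$ has $\hd_1\leqslant r$.

All our lower bounds come from the following observation.

\begin{lemma}\label{criterion}
Let $0\to K\to U\to W\to V\to 0$ be exact, and suppose that $\hd_0(U)<n_0$ and $\hd_1(W)<n_0$. If $K$ admits a nonzero map to a module vanishing in degrees $<n_0$, then $\hd_2(V)\geqslant n_0$.
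\end{lemma}

\begin{proof}
The image of the given map is nonzero and vanishes in degrees $<n_0$, so $H_0(K)_n\neq 0$ for some $n\geqslant n_0$. Let $U'=U/K$. There are exact sequences
\[
H_1(U')\to H_0(K)\to H_0(U),\qquad H_2(V)\to H_1(U')\to H_1(W),
\]
whose last terms vanish in degree $n$. So $H_2(V)_n$ surjects onto $H_0(K)_n$.
\end{proof}

\subsection{Submodules defined by ideals}
Fix $d$ and work with $\VIC(R)$. A morphism $R^d\to X$ amounts to a surjection $\lambda\colon X\to R^d$ with free kernel, together with a section of $\lambda$. If $Y=\ker\lambda$, the sections form a set $A_\lambda$ on which the additive group $Y^d$ acts simply transitively. Thus
\[
P_d(X)=\bigoplus_\lambda \mk[A_\lambda],
\]
and each summand is free of rank one over the group ring $\mk[Y^d]$. We write $[y]$ for the element of the group ring given by $y\in Y^d$, and $\fm$ for the augmentation ideal.

A morphism $(f,C)\colon X\to X'$ extends $\lambda$ by zero on $C$, and it induces a morphism between the kernels. So for every module $L$ we obtain a module
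\[
L^\flat(X)=\bigoplus_\lambda L(\ker\lambda).
\]

An \emph{ideal functor} is a submodule $\fa$ of $Y\mapsto\mk[Y^d]$ all of whose values are ideals. It defines a submodule $\fa P_d=\bigoplus_\lambda\fa(\ker\lambda)\,\mk[A_\lambda]$ of $P_d$. We say that $\fa$ is \emph{generated in rank $\leqslant c$} if each ideal $\fa(Y)$ is generated by the images of the $\fa(Y_0)$ under morphisms $Y_0\to Y$ with $Y_0$ of rank $\leqslant c$.

The group $(R^c)^d$ embeds in $G_{d+c}$: the element $(y_1,\ldots,y_d)$ sends $\varepsilon_i$ to $\varepsilon_i+y_i$ for $i\leqslant d$, and fixes the summand $R^c$ spanned by the remaining basis vectors. Let $e\in P_d(R^{d+c})$ be the standard morphism. For $\xi\in\mk[(R^c)^d]$, let $(\xi)$ be the ideal functor generated by the images of $\xi$ under all morphisms out of $R^c$.

\begin{lemma}\label{ideals}
\begin{enumerate}
\item The functor $L\mapsto L^\flat$ is exact, $L^\flat_{n+d}\neq0$ if and only if $L_n\neq 0$, and $\hd_0(L^\flat)\leqslant\hd_0(L)+d$.
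\item If $\fa$ is generated in rank $\leqslant c$, then $\hd_0(\fa P_d)\leqslant c+d$. Moreover, $\langle \xi e\rangle=(\xi)P_d$.
\item If $\fm\fa\subseteq\fb\subseteq\fa$ are ideal functors, then $\fa P_d/\fb P_d\cong(\fa/\fb)^\flat$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in A_\lambda$ and let $\ker\lambda=Y_0\oplus C$ with $Y_0$ and $C$ free. Then $f(R^d)\oplus Y_0$ is a summand of $X$ with complement $C$, and the corresponding morphism into $X$ carries the restriction of $\lambda$ to $\lambda$. This proves (2) and the last part of (1). The rest of (1) is clear. For (3), choose a base point of $A_\lambda$. The resulting isomorphism does not depend on the choice, because $Y^d$ acts trivially on $\fa/\fb$.
\end{proof}

\subsection{Powers of the augmentation ideal}
For an abelian group $Y$ put $Y_\Q=Y\otimes_\Z\Q$. In $\Q[Y]$ one has $\fm^m/\fm^{m+1}\cong\Sym^m_\Q(Y_\Q)$. If $Y$ is torsion-free, then in $\Z[Y]$ one has $\fm^m/\fm^{m+1}\cong\Sym^m_\Z(Y)$, and $\Z[Y]/\fm^m$ is torsion-free. The integral statements hold for Laurent polynomial rings, and the general case follows by taking filtered colimits.

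\begin{lemma}\label{powers}
Let $Y=R^n$ with $n\geqslant 3$.
\begin{enumerate}
\item The elements $([g\varepsilon_1]-1)^m$, for $g\in G_n$, generate the ideal $\fm^m$ of $\Q[Y]$.
\item The element $\varepsilon_1\otimes\varepsilon_2$ generates $Y_\Q\otimes_\Q Y_\Q$ as a $\Q[G_n]$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
A $G_n$-stable subspace of a tensor power of $Y_\Q$ is stable under the logarithms of the elementary matrices. It is therefore stable under the Lie algebra $\mathfrak g$ over $\Q$ that they generate. This Lie algebra contains $rE_{ij}$ and $r(E_{ii}-E_{jj})$ for $r\in R$ and $i\neq j$. So for each $y\in Y$ some $\zeta\in\mathfrak g$ has $\zeta\varepsilon_1=y$ and $\zeta\varepsilon_2=0$.

Applying $\zeta$ to $\varepsilon_1\otimes\varepsilon_2$ gives $y\otimes\varepsilon_2$. If $\zeta'\varepsilon_2=y'$, then applying $\zeta'$ gives $y\otimes y'+\zeta'y\otimes\varepsilon_2$. This proves (2).

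Similarly, the span of the powers $(g\varepsilon_1)^m$ in $\Sym^m(Y_\Q)$ contains all products $\varepsilon_1^{m-l}y_1\cdots y_l$, by induction on $l$. Indeed, applying $\zeta$ to such a product gives $(m-l)\varepsilon_1^{m-l-1}yy_1\cdots y_l$ plus terms of the previous type. So these powers span $\Sym^m(Y_\Q)$.

Let $\fb\subseteq\fm^m$ be the ideal in (1). The vectors $g\varepsilon_1$ generate the group $Y$, so each $[y]-1$ is nilpotent modulo $\fb$. Hence $y\mapsto\log[y]$ defines an algebra map $\Sym(Y_\Q)\to\Q[Y]/\fb$. It kills each $(g\varepsilon_1)^m$, and so it kills $\Sym^m(Y_\Q)$. Since $[y]-1$ is a multiple of $\log[y]$ modulo $\fb$, we get $\fm^m\subseteq\fb$.
\end{proof}

For a vector space $E$ over a field of characteristic $p$, let $\rT(E)$ be the quotient of $\Sym(E)$ by the $p$-th powers of all vectors. Then
\begin{equation}\label{truncated}
\rT^m(E)\neq 0\iff \dim E\geqslant m/(p-1).
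\end{equation}

\section{Unbounded homological degrees in characteristic zero}\label{families}

\subsection{Rings in which a prime is not invertible}
Let $\bar R=R/\fp$ be of characteristic $0$, and let $p$ be a prime number that is not invertible in $\bar R$. Take $\mk=\Z$ and $d=c=1$, so that $e\in P_1(R^2)$. Put $\pi=[\varepsilon_2]-1\in\Z[G_2]$ and
\[
V_{m,b}=P_1/\big(\langle\pi^me\rangle+p^bP_1\big).
\]

\begin{proposition}\label{first family}
For each $m\geqslant p$ there is a $b$ such that $\hd_2(V_{m,b})\geqslant 1+m/(p-1)$.
\end{proposition}

\begin{proof}
Put $N=\langle\pi^me\rangle$ and $V=(P_1/N)\otimes\Z[1/p]/\Z$. Since $V$ is a filtered colimit of the $V_{m,b}$, it is enough to prove the bound for $V$. There is an exact sequence
\[
0\to K\to N[1/p]\to P_1\otimes\Z[1/p]/\Z\to V\to0,\qquad K=P_1\cap N[1/p].
\]
Here $N[1/p]$ is generated in degree $2$, and the third module is induced.

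Let $\kappa$ be a residue field of $\bar R$ of characteristic $p$. For a free $R$-module $Y$ put $\bar Y=Y/\fp Y$ and $Y_\kappa=Y\otimes_R\kappa$. Let $\fa(Y)\subseteq\Z[Y]$ be the preimage of the $m$-th power of the augmentation ideal of $\Z[\bar Y]$. Then $N\subseteq\fa P_1$. Since $\bar Y$ is torsion-free, so is $P_1/\fa P_1$, and therefore $K\subseteq\fa P_1$. The natural map
\[
\fa(Y)\to\Sym^m_\Z(\bar Y)\to\rT^m(Y_\kappa)
\]
kills $\fm\fa$. By Lemma \ref{ideals}(3) it gives a map $\theta$ from $K$ to the module $L^\flat$, where $L(Y)=\rT^m(Y_\kappa)$. By \eqref{truncated}, $L^\flat$ vanishes in degrees $<1+m/(p-1)$.

It remains to see that $\theta\neq0$. Let $Y=R^n$ with $n\geqslant\max(m,3)$, and let $x=\prod_{i\leqslant m}([\varepsilon_i]-1)$. Its image in $\rT^m(Y_\kappa)$ is nonzero. By Lemma \ref{powers}(1), a nonzero integer multiple of $x$ lies in $(\pi^m)(Y)$. Write this integer as $p^jl$ with $l$ prime to $p$. Then $lx$, multiplied by any point of $A_\lambda$, is an element of $K$ with nonzero image under $\theta$. Since $1+m/(p-1)>2$, Lemma \ref{criterion} applies.
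\end{proof}

\begin{remark}
The direct sum of all the $V_{m,b}$ is generated in degree $1$, is related in degrees $\leqslant 2$, and has $\hd_2=\infty$.
\end{remark}

\subsection{Rings with a transcendental element}
Now let $R/\fp$ be of characteristic $0$ with fraction field $F$, and let $t\in R$ have transcendental image in $F$. Take $\mk=\Q$ and $d=c=2$, so that $e\in P_2(R^4)$. Put $h=\varepsilon_3$ and $h'=\varepsilon_4$, and define elements of $\Z[G_4]$ by
\begin{gather*}
\pi_1=[h,0]-1,\qquad \pi_2=[0,h]-1,\qquad \pi_3=[h,h]-1,\\
\rho=([0,th]-1)([0,h']-1)-([0,h]-1)([0,th']-1).
\end{gather*}
For $a\geqslant3$ put
\[
V_a=P_2/\langle \pi_2^3e,\ \rho e,\ \pi_1^{a-1}e,\ \pi_3^ae\rangle .
\]

\begin{proposition}\label{second family}
One has $\hd_2(V_a)\geqslant a+2$.
\end{proposition}

\begin{proof}
Let $\fb$ be the ideal functor $(\pi_2^3)+(\rho)+(\pi_1^{a-1})$, and put $\fa=(\pi_3^a)$. There is an exact sequence
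\[
0\to(\fa\cap\fb)P_2\to\fa P_2\to P_2/\fb P_2\to V_a\to0,
\]
with $\hd_0(\fa P_2)\leqslant4$ and $\hd_1(P_2/\fb P_2)\leqslant 4$. By Lemmas \ref{criterion} and \ref{ideals}, it suffices to construct a nonzero natural map $\theta$ that kills $\fm(\fa\cap\fb)$ and sends $(\fa\cap\fb)(Y)$ to the antisymmetric tensors in $(Y\otimes_RF)^{\otimes a}$. Indeed, these tensors vanish when $Y$ has rank $<a$.

\emph{Step 1: a constraint on $\fa\cap\fb$.} Let $\delta\colon\Q[Y]\to\Q[Y^2]$ be induced by the diagonal. An element $z\in\fa(Y)$ lies in $\fm^a$, and its class in $\fm^a/\fm^{a+1}$ is the diagonal image of a unique element $\omega(z)\in\Sym^a_\Q(Y_\Q)$. The map $\omega$ is natural and kills $\fm\fa$. Consider the algebra map
\[
\Q[Y^2]\to\frac{\Sym_\Q(Y_\Q)}{(\deg\geqslant a-1)}\otimes_\Q\frac{\Sym_{R\otimes\Q}(Y_\Q)}{(\deg\geqslant3)},\qquad [y,y']\mapsto\exp y\otimes\exp y' .
\]
It kills $\fb$ and $\fm^{a+1}$. So for $z\in\fa\cap\fb$, the element $\omega(z)$ is killed by the comultiplication
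\begin{equation}\label{comultiplication}
\Sym^a_\Q(Y_\Q)\to\Sym^{a-2}_\Q(Y_\Q)\otimes_\Q\Sym^2_{R\otimes\Q}(Y_\Q).
\end{equation}

\emph{Step 2: the map $\theta$.} Choose a derivation $\partial$ of $F$ with $\partial t=1$. For $1\leqslant i\leqslant a$, let $\sigma_i\colon R\to B=F[[x_1,\ldots,x_a]]$ be the ring map $r\mapsto\exp(x_i\partial)r$. Let $M(Y)$ be the tensor product over $B$ of the $a$ free modules $Y\otimes_{R,\sigma_i}B$. Its reduction modulo $(x_1,\ldots,x_a)$ is $(Y\otimes_RF)^{\otimes a}$. Define
\[
\Theta\colon\Sym^a_\Q(Y_\Q)\to M(Y),\qquad y_1\cdots y_a\mapsto\sum_{\tau\in S_a}y_{\tau(1)}\otimes\cdots\otimes y_{\tau(a)} .
\]
Its values are invariant under the simultaneous permutation of the tensor factors and the variables.

If we set $x_1=x_2$, then $\sigma_1=\sigma_2$, and $\Theta$ factors through \eqref{comultiplication}. So for $z\in\fa\cap\fb$ the element $\Theta\omega(z)$ vanishes at $x_1=x_2$, and by symmetry at every $x_i=x_j$. It is therefore divisible by $\Delta=\prod_{i<j}(x_j-x_i)$. Let $\theta(z)$ be the constant term of $\Theta\omega(z)/\Delta$. It is natural in $Y$, and it is an antisymmetric tensor because $\Delta$ is antisymmetric.

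\emph{Step 3: $\theta$ is nonzero.} Let $Y=R^a$, and consider the Wronskian
\[
\mu=\det\big([t^{j-1}\varepsilon_i]-1\big)_{1\leqslant i,j\leqslant a}\in\Q[Y].
\]
It lies in the $a$-th power of the augmentation ideal, so $\delta(\mu)\in\fa(Y)$ by Lemma \ref{powers}(1).

Let $\fm_1$ and $\fm_2$ be the ideals of $\Q[Y^2]$ generated by the augmentation ideals of the two factors. By the same lemma, $\fb(Y)$ contains $\fm_1^{a-1}+\fm_2^3$. Modulo this ideal, $\delta(\mu)$ equals its component of bidegree $(a-2,2)$. By Laplace expansion, this component is a sum of multiples of the $2\times2$ minors
\[
(t^j\varepsilon_i)(t^{j'}\varepsilon_{i'})-(t^{j'}\varepsilon_i)(t^j\varepsilon_{i'})\in\Sym^2_\Q(Y_\Q),
\]
taken in the second factor. By Lemma \ref{powers}(2), the relation $\rho$ forces $(ty)y'=y(ty')$ modulo $\fb$ in that factor, for all $y,y'\in Y$. So all these minors vanish modulo $\fb$, and $\delta(\mu)\in(\fa\cap\fb)(Y)$.

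Finally, $\sigma_i(t)=t+x_i$, so
\[
\Theta\omega(\delta\mu)=\det\big((t+x_i)^{j-1}\big)\sum_{\tau\in S_a}\operatorname{sgn}(\tau)\,\varepsilon_{\tau(1)}\otimes\cdots\otimes\varepsilon_{\tau(a)} .
\]
The determinant is $\Delta$, and hence $\theta(\delta\mu)\neq0$.
\end{proof}

\section{Finitely presented modules}\label{fp}

The members of each family in Section \ref{families} differ only in the exponents of two relations. In this section we realize all exponents at once in a single finitely presented module. We first allow a group ring as coefficients, and then absorb the group into $\GL_n(R)$.

\subsection{Encoding all powers of an element}
Let $\sF$ be the free group on $\alpha$ and $\beta$. Let $\Gamma\subseteq\sF\times\sF$ be generated by
\[
S=(\beta,\beta),\qquad A=(\alpha,1),\qquad B=(1,\alpha).
\]
Put $A_i=S^iAS^{-i}$ for $i\in\Z$. These elements freely generate a normal subgroup $N$ of $\Gamma$, which commutes with $B$. The quotient $\Gamma/N$ is generated by $S$ and $B$, so the second projection identifies it with $\sF$. Put $\Gamma_0=N\rtimes\langle S\rangle$ and $i_+=\max(i,0)$.

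\begin{lemma}\label{annihilator}
Let $\cO$ be a commutative ring and let $\pi\in\cO$ be a nonzerodivisor. Let $M$ be the $\cO[\Gamma]$-module with one generator $y$ and the two relations
\[
Sy=\pi y,\qquad Ay=y .
\]
Then the annihilator of $(B-1)y$ is the left ideal generated by the elements $\pi^{i_+}(A_i-1)$, $i\in\Z$.
\end{lemma}

\begin{proof}
We have $M=\cO[\Gamma]\otimes_{\cO[\Gamma_0]}M_0$, where $M_0$ is the $\cO[\Gamma_0]$-module with the same presentation. The first relation alone defines the module $\cO[\pi^{-1}][N]$. The second relation generates the $\cO$-span of the elements
\[
gS^i(A-1)y=\pi^ig(A_i-1)y,\qquad g\in N,\ i\in\Z .
\]
Since $N$ is free on the $A_i$, the augmentation ideal of $\Z[N]$ is the direct sum of the free modules $J_i=\Z[N](A_i-1)$. Therefore
\[
M_0=\cO[\pi^{-1}][N]\Big/\bigoplus_i\pi^i\cO\otimes J_i ,
\]
and the annihilator of $y$ in $\cO[N]$ is $\bigoplus_i\pi^{i_+}\cO\otimes J_i$.

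Write an element of $\cO[\Gamma]$ as $\xi=\sum\gamma\,\xi_\gamma$, where $\gamma$ runs through representatives of $\Gamma/N$ and $\xi_\gamma\in\cO[N]$. As $B$ commutes with $N$,
\[
\xi(B-1)y=\sum_\gamma\big(\gamma B\otimes\xi_\gamma y-\gamma\otimes\xi_\gamma y\big).
\]
The module $M$ is a direct sum of copies of $M_0$ indexed by $\Gamma/\Gamma_0=\sF/\langle\beta\rangle$. The term of $\gamma$ has components only at $\gamma\Gamma_0$ and $\gamma B\Gamma_0$. The graph with vertex set $\sF/\langle\beta\rangle$, and an edge from $w\langle\beta\rangle$ to $w\alpha\langle\beta\rangle$ for each $w\in\sF$, is a tree; it is the Bass--Serre tree of $\sF$ as an HNN extension of $\langle\beta\rangle$.

Suppose that some $\xi_\gamma y$ is nonzero. The edges $\gamma$ with this property form a nonempty finite forest. At a leaf of this forest exactly one term contributes, so $\xi(B-1)y\neq0$. Thus $\xi(B-1)y=0$ if and only if every $\xi_\gamma$ annihilates $y$.
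\end{proof}

\begin{proposition}\label{packing}
Let $W$ be a module over $\Z$ with a finite presentation in degrees $\leqslant r$. For $j=1,2$, let $e_j\in W_{r_j}$ with $r_j\leqslant r$, let $C_j\subseteq G_{r_j}$ be an abelian subgroup, and let $\pi_j\in\Z[C_j]$ be a nonzerodivisor. Then there is a module $\widetilde W$ over $\Z[\Gamma\times\Gamma]$, with a finite presentation in degrees $\leqslant r$, such that for all $m_1,m_2\geqslant0$ and all $n$,
\[
H_2\big(W/\langle\pi_1^{m_1}e_1,\pi_2^{m_2}e_2\rangle\big)_n
\]
is a direct summand of the abelian group $H_2(\widetilde W)_n$.
\end{proposition}

\begin{proof}
Let $S^{(j)},A^{(j)},B^{(j)}$ be the generators of the $j$-th copy of $\Gamma$. To $W\otimes\Z[\Gamma\times\Gamma]$ adjoin generators $y_j$ in degree $r_j$, for $j=1,2$, with the relations
\[
S^{(j)}y_j=\pi_jy_j,\qquad A^{(j)}y_j=y_j,\qquad (B^{(j)}-1)y_j=e_j .
\]
Call the result $\widetilde W$. It is finitely presented in degrees $\leqslant r$.

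Put $E_j=\Z[G_{r_j}\times\Gamma\times\Gamma]$, and let $L_j$ be the $E_j$-module generated by $y_j$ subject to the first two relations. Then $\widetilde W$ is the pushout of
\[
W\otimes\Z[\Gamma\times\Gamma]\longleftarrow\bigoplus_j\Ind(E_j)\longrightarrow\bigoplus_j\Ind(L_j),
\]
where $1\in E_j$ maps to $e_j$ on the left and to $(B^{(j)}-1)y_j$ on the right. The ring $E_j$ is free over the group ring of $C_j$ times the $j$-th copy of $\Gamma$. So by Lemma \ref{annihilator}, the kernel of $E_j\to L_j$ is generated by the elements $\pi_j^{i_+}(A_i^{(j)}-1)$. As $\Ind$ is exact, we obtain an exact sequence
\[
0\to W'\to\widetilde W\to\bigoplus_j\Ind\big(L_j/E_j(B^{(j)}-1)y_j\big)\to0,
\]
where
\[
W'=W\otimes\Z[\Gamma\times\Gamma]\Big/\sum_{j}\sum_{i\in\Z}\langle\pi_j^{i_+}e_j\rangle\otimes\Z[\Gamma\times\Gamma](A^{(j)}_i-1).
\]
By \eqref{acyclic}, $H_2(\widetilde W)\cong H_2(W')$.

As an abelian group, $\Z[\Gamma]$ is the direct sum of the nonzero free groups $\Z[\Gamma](A_i-1)$, $i\in\Z$, and a complement isomorphic to $\Z[\Gamma/N]$. Decompose both factors of $\Z[\Gamma]\otimes\Z[\Gamma]$ in this way. This decomposes $W'$ as a module over $\Z$. The summand indexed by $(m_1,m_2)$ is a nonempty direct sum of copies of $W/\langle\pi_1^{m_1}e_1,\pi_2^{m_2}e_2\rangle$.
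\end{proof}

\subsection{Absorbing the group}

\begin{lemma}\label{absorb}
Let $\Gamma'$ be a subgroup of $G_g$. There is an exact functor $\Phi$ from $\VIC(R)$-modules over $\Z[\Gamma']$ to $\VIC(R)$-modules over $\Z$ such that $\Phi(P_d\otimes\Z[\Gamma'])=P_{d+g}$, and such that $H_s(\Phi W)_{n+g}$ is a nonempty direct sum of copies of $H_s(W)_n$ for all $s$ and $n$.
\end{lemma}

\begin{proof}
Define
\[
(\Phi W)(X)=\Big(\bigoplus_{(f,C)\in\Hom(R^g,X)}W(C)\Big)_{\Gamma'},
\]
where $\Gamma'$ acts both on $f$ and on $W$. A morphism $X\to X'$ acts by composition on $(f,C)$, and through the induced morphism of complements on $W(C)$. The group $\Gamma'$ permutes the summands freely, so $\Phi$ is exact, and $(\Phi W)_{n+g}$ is a nonempty direct sum of copies of $W_n$.

A morphism $R^{g+d}\to X$ is a morphism $(f,C)\colon R^g\to X$ together with a morphism $R^d\to C$. This gives the formula for $\Phi(P_d\otimes\Z[\Gamma'])$. Inside the summand $W(C)$, the images of lower degrees of $\Phi W$ are exactly the images of lower degrees of $W$. So $\Phi$ commutes with $H_0$. Being exact and preserving projectives, it commutes with every $H_s$.
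\end{proof}

\begin{proof}[Proof of Theorem \ref{first main result}]
The ring $R$ contains $\Z$, and $\sF$ embeds in $\SL_2(\Z)$. Hence $\Gamma\times\Gamma\subseteq\sF^4\subseteq G_8$. In both cases we apply Proposition \ref{packing} and put $V=\Phi\widetilde W$. Then $V$ has a finite presentation in degrees $\leqslant r+8$.

(1) Take $W=P_1$ and $r=2$. Let the first pair be $e\in W_2$ and the element $\pi$ of Proposition \ref{first family}. It is a nonzerodivisor in the group ring of the infinite cyclic group generated by $[\varepsilon_2]$. Let the second pair be the generator of $W_1$ and the integer $p$, with $C_2$ trivial. Then $H_2(\widetilde W)$ contains every $H_2(V_{m,b})$, so $\hd_2(V)=\infty$ by Proposition \ref{first family}.

(2) Take $W=P_2/\langle\pi_2^3e,\rho e\rangle$ over $\Z$, and $r=4$. Use the pairs $(e,\pi_1)$ and $(e,\pi_3)$ from Proposition \ref{second family}. Then $H_2(\widetilde W)\otimes\Q$ contains every $H_2(V_a)$. So $H_2(V)\otimes\Q$ is nonzero in infinitely many degrees. By flat base change, $\hd_2(V\otimes\mk)=\infty$ for $\mk=\Z$ and for every field $\mk$ of characteristic $0$.
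\end{proof}

\section{Positive characteristic}\label{char p}

Let $\sigma\colon R\to\kappa$ be a homomorphism to a field of characteristic $p$, and put $q=|\sigma(R)|$. We assume that either $q=\infty$, or $R=\kappa=\F_q$. Fix $m$ with $4(p-1)<m$ and $2m<q$. We take $\mk=\kappa$ and $d=2$, and write $Y_\kappa=Y\otimes_R\kappa$.

\subsection{Polynomial functions}
Call a tuple in $Y^c$ \emph{small} if it lies in a free summand of $Y$ of rank $\leqslant c$ with a free complement.

\begin{lemma}\label{density}
A polynomial of degree $<q$ on $Y_\kappa^c$ that vanishes on all small tuples is zero.
\end{lemma}

\begin{proof}
If $R=\F_q$, or if $Y$ has rank $n\leqslant c$, then every tuple is small and the claim is standard. Otherwise $\sigma(R)$ is infinite and $n>c$. The set of small tuples is stable under elementary matrices over $R$, so its Zariski closure is stable under elementary matrices over $\kappa$. The closure contains a linearly independent tuple. Hence it contains all of them, and so it is the whole space.
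\end{proof}

Let $\fa(Y)\subseteq\kappa[Y^2]$ be the annihilator of the functions on $Y^2$ given by polynomials of degree $\leqslant m$ on $Y_\kappa^2$. These functions are stable under translation, so $\fa$ is an ideal functor. The next lemma is a form of the classical line test for polynomials; see \cite{KR} for sharp versions over finite fields.

\begin{lemma}\label{line test}
The ideal functor $\fa$ is generated in rank $\leqslant2$.
\end{lemma}

\begin{proof}
By duality we must show the following. Let $f\colon Y^2\to\kappa$ be a function whose restriction to each line $z'+Rz$, with $z\in Y^2$ small, is a polynomial of degree $\leqslant m$ in $\sigma(r)$. Then $f$ is a polynomial of degree $\leqslant m$.

Suppose first that $q=\infty$. Interpolation along coordinate lines shows that $f$ is a polynomial, say of degree $l$. By Lemma \ref{density}, its leading form is nonzero at some small $z$. Then $f$ has degree $l$ on the line $Rz$, so $l\leqslant m$.

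If $R=\F_q$, all lines are allowed, and we induct on the number of coordinates. Interpolation in the last coordinate shows that $f$ is a polynomial of degree $l\leqslant2m<q$. The same argument then gives $l\leqslant m$.
\end{proof}

Put $E=Y_\kappa\otimes\kappa^2$, and let $\rD=\rD(E)$ be its divided power algebra. The quotient $\kappa[Y^2]/\fa(Y)$ is dual to the space of polynomials of degree $\leqslant m$ on $E$. It contains $\rD^m$ as the annihilator of the polynomials of smaller degree, and $\fm$ kills $\rD^m$.

\subsection{Kronecker pencils}
Let $\Sigma=\kappa[x_1,x_2]$, with $\Sigma_1=\kappa^2$. The $(m-1)\times m$ matrix with $x_1$ on the diagonal and $x_2$ just above it gives an exact sequence of graded $\Sigma$-modules
\begin{equation}\label{Kronecker}
0\to\Sigma(-m)\to\Sigma(-1)^{m}\to\Sigma^{m-1}.
\end{equation}

The subalgebra of $\rD$ generated by $E$ is $\rT(E)$, and $\rD$ is free over it. For a graded $\Sigma$-module $M$, the space $M^\sharp=\bigoplus_j\rT^j(Y_\kappa)\otimes M_j$ is a graded $\rT(E)$-module. Let $\Psi(M)$ be the part of degree $m$ of $\rD\otimes_{\rT(E)}M^\sharp$, viewed as a functor of $Y$. Then $\Psi$ is exact.

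\begin{lemma}\label{Psi}
\begin{enumerate}
\item $\Psi(\Sigma(-m))=\rT^m(Y_\kappa)$.
\item $\Psi(\Sigma(-1))$ is generated in degrees $\leqslant3$.
\item $\Psi(\Sigma)=\rD^m/L$, where $L$ is generated in degrees $\leqslant4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $\Sigma(-m)^\sharp$ begins in degree $m$ with $\rT^m(Y_\kappa)$, which gives (1).

The module $\Sigma(-1)^\sharp$ is generated by its part $Y_\kappa$ of degree one. So $\Psi(\Sigma(-1))$ is spanned by the coefficients of the polynomial map $(z,y)\mapsto z^{(m-1)}\otimes y$, where $z\in E=Y_\kappa^2$ and $y\in Y_\kappa$. This map has degree $m<q$ and involves three vectors. By Lemma \ref{density}, the same space is spanned by its values on small triples. This gives (2).

The algebra $\Sigma^\sharp$ is the quotient of $\Sym(E)$ by the elements
\[
(yx_1)(y'x_2)-(yx_2)(y'x_1)\qquad\text{and}\qquad(yx_1)^i(yx_2)^{p-i},
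\]
for $y,y'\in Y_\kappa$ and $0\leqslant i\leqslant p$. Indeed, the first elements define the Segre ring $\bigoplus_j\Sym^j(Y_\kappa)\otimes\Sigma_j$, and the second kill the $p$-th powers. So $L$ is spanned by the coefficients of the polynomial maps obtained by multiplying these elements by $z^{(m-2)}$ and $z^{(m-p)}$ respectively. These maps have degree $m$ and involve at most four vectors, so (3) also follows from Lemma \ref{density}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second main result}]
Let $\fb(Y)\subseteq\kappa[Y^2]$ be the preimage of $L\subseteq\rD^m$. Since $\fm$ kills $\rD^m$, this is an ideal functor. It is generated in rank $\leqslant4$ by Lemmas \ref{line test} and \ref{Psi}. So $W=(P_2/\fb P_2)^{m-1}$ has $\hd_1(W)\leqslant6$. By Lemma \ref{ideals}(3), $W$ contains $(\Psi(\Sigma)^\flat)^{m-1}$. Applying $\Psi$ to \eqref{Kronecker} gives an exact sequence
\[
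0\to\Psi(\Sigma(-m))^\flat\to\big(\Psi(\Sigma(-1))^\flat\big)^m\to W\to V\to0,
\]
which defines $V$. The second module is generated in degrees $\leqslant5$, so $\hd_0(V)\leqslant2$ and $\hd_1(V)\leqslant6$. By \eqref{truncated}, the first module is nonzero and vanishes in degrees $<2+m/(p-1)$. This number exceeds $6$, so Lemma \ref{criterion} gives $\hd_2(V)\geqslant2+m/(p-1)$.

Now let $R$ be a field and consider $\VI(R)$. Sorting linear maps $R^2\to X$ by their kernels shows that $P(X)=\kappa[X^2]$ is a direct sum of representable modules of degrees $\leqslant2$. By Lemma \ref{line test}, the submodule $\fa\subseteq P$ is spanned by translates of elements supported on subspaces of dimension $\leqslant2$, so it is generated in degrees $\leqslant4$. By Lemma \ref{Psi}(3), the same is true of $\fb$. The exact sequence
\[
0\to\rT^m(X_\kappa)\to\Psi(\Sigma(-1))^m\to(P/\fb)^{m-1}\to V\to0
\]
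defines a module with $\hd_0(V)\leqslant2$, $\hd_1(V)\leqslant4$ and, by Lemma \ref{criterion}, $\hd_2(V)\geqslant m/(p-1)$.

For (2), take $R=\kappa=\F_q$; the modules are then finitely generated. For (1), let $\kappa$ be the fraction field of $R/\fp$ and take the direct sum over all $m>4(p-1)$. Finally, regard the modules as modules over $\F_p$ and extend scalars to $\mk$. This does not change homological degrees.
\end{proof}

\section{Applications in representation stability theory}\label{applications}

\subsection{Rings with a Church--Ellenberg theorem}

\begin{proof}[Proof of Corollary \ref{classification}]
Let $\fp$ be a prime ideal. If $R/\fp$ has positive characteristic, then it is finite by Theorem \ref{second main result}(1), and so it is a finite field. If it has characteristic $0$, then by Theorem \ref{first main result} it contains $\Q$ and is algebraic over $\Q$, so it is a field. A finitely generated ring of dimension zero is Artinian with finite residue fields, and hence is finite.
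\end{proof}

\subsection{Symplectic groups and automorphism groups of free groups}

\begin{proof}[Proof of Corollary \ref{other groups}]
The objects of $\SI(\Z)$ are the unimodular symplectic lattices, the lattice $\Z^{2n}$ having degree $n$. The morphisms are the isometric embeddings. Lemma \ref{criterion}, Proposition \ref{packing} and Lemma \ref{absorb} hold with the same proofs, with $G_n=\Sp_{2n}(\Z)$ and orthogonal complements. Moreover, $\Gamma\times\Gamma\subseteq\SL_2(\Z)^4\subseteq G_4$. So it is enough to give an analogue of Proposition \ref{first family}.

Let $W(X)$ have as basis the pairs $(v,w\bmod\Z v)$ with $\langle v,w\rangle=1$. This module is finitely presented, torsion-free, and induced from degree $1$. For fixed $v$, the classes of $w$ are permuted simply transitively by $Y=v^\perp/\Z v$, a lattice of rank $2n-2$.

Let $v,w,v',w'$ be a symplectic basis of $\Z^4$, and put $e=(v,w)$. Let $u\in G_2$ fix $v$ and $v'$, and send $w$ to $w+v'$ and $w'$ to $w'+v$. The submodule $\langle(u-1)^me\rangle$ is given by the ideals of the rings $\Z[Y]$ generated by $([h]-1)^m$, for $h\in Y$ primitive. The $m$-th powers of the primitive vectors span $\Sym^m(Y_\Q)$. So the last paragraph of the proof of Lemma \ref{powers} shows that these ideals equal $\fm^m$ after tensoring with $\Q$. The proof of Proposition \ref{first family} now applies, with target $\bigoplus_v\rT^m(Y/2Y)$. It shows that $\hd_2$ is unbounded on the modules $W/(\langle(u-1)^me\rangle+2^bW)$.

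For free groups, a morphism $F_d\to F_n$ is an injection onto a free factor together with a complementary free factor. These morphisms form the set $\Aut(F_n)/\Aut(F_{n-d})$. Abelianization is a full functor to $\VIC(\Z)$, so pulling back along it preserves $H_0$.

The pullback of $P_d$ is a quotient of the representable module of degree $d$. In degree $n$, the kernel is generated under $\Aut(F_n)$ by the elements $(g-1)e$, where $e$ is the standard morphism and $g$ runs through any generating set of the kernel of $\Aut(F_n)\to\GL_n(\Z)$. By Magnus \cite{M}, one can take the automorphisms $x_i\mapsto x_jx_ix_j^{-1}$ and $x_i\mapsto x_i[x_j,x_l]$, each of which involves at most three basis elements. So the pullback of $P_d$ is finitely presented, in degrees $\leqslant d+3$.

Let $0\to K\to U\to W\to V\to0$ be a finite presentation of the $\VIC(\Z)$-module $V$ of Theorem \ref{first main result}(1). Since $H_2(V)$ embeds in $H_0(K)$, we have $\hd_0(K)=\infty$. After pulling back, $U$, $W$ and $V$ are finitely presented, and we still have $\hd_0(K)=\infty$. The exact sequences in the proof of Lemma \ref{criterion} then give $\hd_2(V)=\infty$.
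\end{proof}

\begin{thebibliography}{CMNR}

\bibitem[CE]{CE} T. Church and J. S. Ellenberg, \emph{Homology of FI-modules}, Geom. Topol. 21 (2017), arXiv:1506.01022.

\bibitem[CMNR]{CMNR} T. Church, J. Miller, R. Nagpal and J. Reinhold, \emph{Linear and quadratic ranges in representation stability}, Adv. Math. 333 (2018).

\bibitem[GL1]{GL2} W. L. Gan and L. Li, \emph{Bounds on homological invariants of VI-modules}, arXiv:1710.10223.

\bibitem[GL2]{GL3} W. L. Gan and L. Li, \emph{Castelnuovo--Mumford regularity of representations of certain product categories}, arXiv:1903.08317.

\bibitem[GT1]{GT1} W. L. Gan and K. Ta, \emph{Bounding regularity of $\mathrm{FI}^m$-modules}, arXiv:2407.20428.

\bibitem[GT2]{GT2} W. L. Gan and K. Ta, \emph{Bounding regularity of $\mathrm{VI}^m$-modules}, arXiv:2512.25010.

\bibitem[H]{H} G. Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc. Ser. A 262 (1961).

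\bibitem[KR]{KR} T. Kaufman and D. Ron, \emph{Testing polynomials over general fields}, SIAM J. Comput. 36 (2006).

\bibitem[L]{Li} L. Li, \emph{Homological degrees of representations of categories with shift functors}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem[M]{M} W. Magnus, \emph{\"Uber $n$-dimensionale Gittertransformationen}, Acta Math. 64 (1935).

\bibitem[MPW]{MPW} J. Miller, P. Patzt and J. C. H. Wilson, \emph{Central stability for the homology of congruence subgroups and the second homology of Torelli groups}, arXiv:1704.04449.

\bibitem[MW]{MW} J. Miller and J. C. H. Wilson, \emph{Quantitative representation stability over linear groups}, arXiv:1709.03638.

\bibitem[N]{N} R. Nagpal, \emph{VI-modules in nondescribing characteristic, part I}, Algebra Number Theory 13 (2019).

\bibitem[Pa]{Pa} I. B. S. Passi, \emph{Group rings and their augmentation ideals}, Lecture Notes in Math. 715, Springer, 1979.

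\bibitem[Pt]{P} P. Patzt, \emph{Central stability homology}, Math. Z. 295 (2020).

\bibitem[PS]{PS} A. Putman and S. V Sam, \emph{Representation stability and finite linear groups}, Duke Math. J. 166 (2017), arXiv:1408.3694.

\bibitem[SS]{SS} S. V Sam and A. Snowden, \emph{Regularity bounds for twisted commutative algebras}, Bull. Lond. Math. Soc. 52 (2020).

\bibitem[St]{St} J. Stallings, \emph{A finitely presented group whose 3-dimensional integral homology is not finitely generated}, Amer. J. Math. 85 (1963).

\end{thebibliography}

\end{document}
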